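# A short proof of the Chambers–Wang theorem on homotopy area

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chambers and Wang showed how to compute a minimum-area homotopy between two simple paths in the plane or on a triangulated orientable surface. We give a short proof that treats the plane and the sphere together and does not assume that a minimizer exists. The lower bound is a cancellation argument in a finite plane graph. The upper bound comes from a cyclic cover in which the two paths no longer cross. The resulting algorithm is also faster: it takes $O(I^2+N)$ time for paths with $I$ intersections on a surface of complexity $N$ and any genus.

## 1. Introduction

Let $M$ be the Euclidean plane, or a closed oriented surface of genus $g$ made of $N$ Euclidean triangles of given areas. Let $P$ and $Q$ be homotopic simple polygonal paths in $M$, with the same endpoints and $n$ edges in total. On a triangulated surface they follow edges of the triangulation. Subdivide them where they meet, and let $I$ be the number of common vertices, including the endpoints.

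A *homotopy* is a Lipschitz (for example, piecewise smooth) map $H:[0,1]^2\to M$ that deforms $P$ to $Q$ with the endpoints fixed. Its area is $\iint|\det DH|$, and $\sigma(P,Q)$ is the infimum of these areas. A homotopy through polygonal paths is *regular* if each of these paths is locally injective, that is, has no kink.

### Previous results

Chambers and Wang [4, Theorems 4.4 and 5.5] consider regular homotopies between paths with finitely many intersection points. They compute an optimal one in $O(I^2\log I+n\log n)$ time in the plane, and in $O(I^2\log I+ng\log n+N)$ time on a surface. I know of no better bounds and no other proof of these.

Later work treats general closed curves in the plane. Nie [13] identifies the minimum area with the cancellation norm of a word, computable in time cubic in the length of the word. Fasy, Karakoç and Wenk [9] prove a decomposition theorem, reusing the "sense-preserving" lemma of [4]. Chang et al. [5] connect these two approaches. Buchbinder et al. [3] study the existence of minimizers by variational methods. None of these papers yields the running times of [4] or its result for surfaces.

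### What is new

**Theorem 1.** *The infimum $\sigma(P,Q)$ is attained by a piecewise smooth homotopy, which is regular if $P\cap Q$ is finite. On a real RAM, this homotopy and its area can be computed*

* *in $O(I^2+n\log n)$ time and $O(I^2+n)$ space in the plane;*
* *in $O(I^2+N)$ time on a closed orientable surface of any genus.*

This contains both theorems of [4]. It removes the factor $\log I$ and the term $ng\log n$, and it needs no general position assumption. As in [4], the homotopy is reported as a list of regions to sweep.

The main contribution is the proof. We keep the dynamic program of [4] and replace its justification and implementation.

| Step | In [4] | Here |
|---|---|---|
| Lower bound | Infinitesimal case analysis of an optimal homotopy, with existence referred to Plateau theory | One cancellation move, starting from any homotopy |
| Upper bound | Induction on crossings, with three cases | One lift to a cyclic cover |
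| Sphere | A further induction and a separate algorithm | The same proof and formula |
| Costs of subproblems | Containment forests and dynamic range trees | Prefix sums of one list |
| Positive genus | A tiled part of the universal cover, several kinds of sub-cells, and a special case for the torus | Contractibility tests and the shoelace formula |

Several ingredients adapt known ideas. Lemma 3 is Nie's argument [13]. Lemma 4 uses the classical reduction of van Kampen diagrams [12], in the dual form of "pictures" [14]. Lemma 5 gives a new proof of [4, Lemma 4.3]; a related criterion for immersed bigons appears in [7]. The recursion in Lemma 7 follows Barbay et al. [1]. Delecroix, Fontaine and Lazarus [6] also compute areas in the universal cover by a discrete Stokes formula. All of these steps are proved below.

Besides elementary topology (covering spaces and the Jordan–Schoenflies theorem for polygons), we use three standard results.

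* **Area formula** [10, §3.2]. We have $\operatorname{Area}(H)=\int_M\#H^{-1}(z)\,dz$. For almost every $z$, the map $H$ is differentiable with nonzero Jacobian at every preimage of $z$.
* **Plane sweep** [2]. The arrangement of $n$ segments with $k$ intersections can be built in $O((n+k)\log n)$ time and $O(n+k)$ space.
* **Contractibility test** [11, Theorem 1]. After linear-time preprocessing of a graph cellularly embedded in a closed surface, with loops and multiple edges allowed, one can decide in $O(k)$ time whether a closed walk of $k$ edges is contractible.

The last result takes the place of the Dey–Schipper algorithm [8] used in [4]. It serves only to decide which intersections survive in the universal cover.

## 2. A formula for the area

Lift $P$ and $Q$ to the universal cover, starting from a common point. The lifts are simple and have the same endpoints. Homotopies lift and project, preserving area and regularity. So in Sections 2 and 3 we assume that $M$ is a topological plane or sphere. We make the plane a sphere by adding a point at infinity.

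Let $x_0,\dots,x_m$ be the common vertices in their order along $P$, so $m<I$. View $G=P\cup Q$ as a graph on these vertices. It is connected and has at most $2m$ edges, and its faces are open discs. Let $a(f)$ be the area of a face $f$. The face containing infinity, if there is one, has $a(f)=\infty$. We use the convention $0\cdot\infty=0$.

A *dart* is a directed edge, and a walk is a word in darts. Let $\partial f$ be the closed walk around $f$ that keeps $f$ on its left. Each dart occurs exactly once among all the walks $\partial f$. Write $[\gamma]$ for the formal sum of the darts of a walk $\gamma$, with $[e^{-1}]=-[e]$.

A *filling* of a closed walk $\gamma$ is an integer function $u$ on the faces such that
$$\sum_f u(f)\,[\partial f]=[\gamma].$$
Equivalently, crossing a dart from right to left raises $u$ by the net number of times $\gamma$ traverses that dart. So the fillings are the winding number function plus a constant. Call $u$ *one-signed* if $u\ge0$ or $u\le0$, and put $\|u\|=\sum_f|u(f)|\,a(f)$.

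Write $i\prec j$ if $x_i$ comes before $x_j$ on both paths. In that case define
$$C_{ij}=P[x_i,x_j]\;Q[x_i,x_j]^{-1},\qquad c(i,j)=\min\{\|u\|: u\text{ is a one-signed filling of }C_{ij}\}.$$
Let $C=C_{0m}=PQ^{-1}$, and let
$$D=\min\Big\{\sum_{k=1}^{r}c(i_{k-1},i_k)\;:\;0=i_0\prec i_1\prec\dots\prec i_r=m\Big\}.\tag{1}$$

**Theorem 2.** *We have $\sigma(P,Q)=D$, and the infimum is attained.*

### The lower bound

A *lasso* is a closed walk $\alpha(\partial f)^{\pm1}\alpha^{-1}$. Its *cost* is $a(f)$. We call two walks equal if they differ by insertions and deletions of pairs $ee^{-1}$, that is, if they are homotopic within $G$.

**Lemma 3.** *For every homotopy $H$ from $P$ to $Q$, the walk $C$ is a product of lassos of total cost at most $\operatorname{Area}(H)$.*

*Proof.* By the area formula, each face $f$ of finite area contains a point $z_f$ such that
$$a(f)\cdot\#H^{-1}(z_f)\le\int_f\#H^{-1}(z)\,dz$$
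and $H$ has nonzero Jacobian at every preimage of $z_f$. A small circle around such a preimage is mapped to a loop in $f$ that winds $\pm1$ times around $z_f$.

Remove these finitely many preimages from the square $[0,1]^2$. In the remaining space, the boundary of the square is homotopic to a product of conjugates of the small circles, one for each preimage. Apply $H$, and then retract each punctured face onto its boundary. (The unbounded face is punctured at infinity.) The boundary of the square becomes $C$, and each factor becomes a lasso. The total cost is $\sum_f a(f)\,\#H^{-1}(z_f)\le\operatorname{Area}(H)$. ∎

**Lemma 4.** *If $C$ is a product of lassos, their total cost is at least $D$.*

*Proof.* **Draw the product.** By hypothesis, some word
$$C\cdot\alpha_1r_1\alpha_1^{-1}\cdots\alpha_\ell r_\ell\alpha_\ell^{-1},\qquad r_k=(\partial f_k)^{\pm1},$$
cancels to the empty word, where the $f_k$ are the faces of the given lassos. Write this word along a horizontal line. Below the line, join the cancelling pairs of letters by disjoint arcs. Above the line:

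* join the letters of $C$ to a vertex, called the *root*;
* join the letters of each $r_k$ to a vertex $v_k$, called *positive* or *negative* according to the exponent;
* join the letters of $\alpha_k$ to their inverses in $\alpha_k^{-1}$ by nested arcs passing over $v_k$.

Discard closed curves that contain no vertex. What remains is a plane graph. Label each end of an edge by the nearest letter along that edge. Every edge uses an odd number of arcs between inverse letters, so:

$(*)$ *The two ends of every edge have inverse labels. Read counterclockwise, the labels spell $C$ around the root and $r_k$ around $v_k$.*

**Cancel opposite neighbours.** Suppose an edge joins a positive vertex, spelling $\partial f$, to a negative vertex, spelling $(\partial f')^{-1}$. Its label $e$ at the positive end occurs in both $\partial f$ and $\partial f'$. Hence $f=f'$, and the two vertices spell the cyclic words $e\beta$ and $e^{-1}\beta^{-1}$ for some $\beta$.

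Contract the edge. The merged vertex spells $\beta\beta^{-1}$. Delete it, join the loose ends in nested pairs, and discard closed curves. The graph is still plane, it still satisfies $(*)$, and it has two fewer vertices. Repeat until no positive vertex is adjacent to a negative one.

**Read off the pieces.** Remove the root point, keeping its edges. In each connected component of what remains, all vertices have the same sign. The components partition the letters of $C$ into classes. By the Jordan curve theorem, no two classes interleave. So a class whose first and last letters are closest together is a contiguous subword $\gamma$ of $C$.

By $(*)$, the labels in the component of $\gamma$ sum to zero. Therefore
$$[\gamma]=\pm\sum_k[\partial f_k],$$
where the sum runs over the vertices $v_k$ of that component. Thus $\gamma$ is a closed walk, and it has a one-signed filling whose norm is the total cost of these vertices.

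Since $P$ and $Q$ are simple, a nonempty closed subwalk of $PQ^{-1}$ must start in $P$ and end in $Q^{-1}$. So $\gamma=C_{jm}$ for some $j\prec m$, and the component costs at least $c(j,m)$. Deleting the component leaves a graph of the same kind whose root spells $C_{0j}$. Repeat until the word at the root is empty. This produces a sequence as in (1) whose value is at most the total cost of the lassos. ∎

### The upper bound

**Lemma 5.** *Let $i\prec j$, and let $u$ be a one-signed filling of $C_{ij}$ with $\|u\|<\infty$. Then there is a piecewise smooth regular homotopy of area $\|u\|$ from $p=P[x_i,x_j]$ to $q=Q[x_i,x_j]$.*

*Proof.* Exchanging $p$ and $q$ if necessary, assume $u\ge0$.

Slit the sphere along $p$, and glue copies of the resulting disc side by side, indexed by $\mathbb Z$. Away from $x_i$ and $x_j$, this is the universal cover of the annulus $S^2\setminus\{x_i,x_j\}$. Let $h_p$ be the index of the copy containing a point, numbered so that $h_p$ rises by one on crossing a lift of $p$ from right to left. Since $q$ is also simple, its lifts cut the same cover into copies of the sphere slit along $q$. Define $h_q$ in the same way.

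The function $h_p-h_q$ has the same jumps as the lift of $u$. After adding a constant to $h_q$, we therefore have
$$h_p-h_q=u\ge0.$$
So $\{h_q\ge1\}\subseteq\{h_p\ge1\}$. These two sets are bounded by single lifts $\tilde q$ and $\tilde p$, respectively. The region between the lifts is
$$R=\{h_p\ge1,\ h_q\le0\}=\{1\le h_p\le u\}.\tag{2}$$
It contains exactly $u(f)$ copies of each face $f$, so its area is $\|u\|$.

For large $k$, the simple path $\tilde q$ lies in the closed disc formed by copies $1,\dots,k$, and $\tilde p$ is an arc of the boundary of this disc. By the Jordan curve theorem, the two lifts visit their common points in the same order. Hence $R$ is a string of discs, each bounded by one subpath of $\tilde p$ and one of $\tilde q$.

By the Schoenflies theorem, each of these discs is piecewise linearly homeomorphic to a triangle whose base is the subpath of $\tilde p$. Sweep the triangle by two-segment paths whose middle vertex moves from the midpoint of the base to the apex. Doing this for every disc deforms $\tilde p$ to $\tilde q$ through simple polygonal paths and sweeps $R$ exactly once. The projection to $M$ is a local isometry away from the two endpoints, so the projected homotopy is regular and has area $\|u\|$. ∎

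*Proof of Theorem 2.* Lemmas 3 and 4 give $D\le\sigma(P,Q)<\infty$. Take an optimal sequence in (1), with optimal fillings. Merge consecutive pieces of the same sign by adding their fillings, which preserves the total norm. Applying Lemma 5 to each piece in turn gives a homotopy of area $D$. ∎

The next lemma is needed only to meet the regularity convention of [4].

**Lemma 6.** *If $P\cap Q$ is finite, this homotopy is regular.*

*Proof.* A kink could occur only at a vertex $x$ between two consecutive pieces, and these pieces have opposite signs. Near $x$, one piece sweeps a sector between the incoming edges of $P$ and $Q$. The other sweeps a sector between their outgoing edges. A kink requires the two sectors to share a direction. The four edges are distinct, so both sectors would then contain the same corner of some face $f$. Let $r$ be $\partial f$ read from that corner.

The boundary of a disc tiled by faces is a product of lassos, one for each face. If a chosen face has a corner at the base point, its lasso can be taken to be its boundary read from that corner, with $\alpha$ empty. Apply this to all the swept discs. It expresses
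$$\big(Q[x_0,x]^{-1}P[x_0,x]\big)\,\big(P[x,x_m]\,Q[x,x_m]^{-1}\big),$$
which is a conjugate of $C$, as a product of lassos of total cost $D$, two of which are $r$ and $r^{-1}$. These two merely conjugate the lassos between them. So $C$ is a product of lassos of cost $D-2a(f)$, contradicting Lemma 4. ∎

## 3. Evaluating the formula in $O(m^2)$ time

Suppose we know $G$, the cyclic order of the edges at each vertex, and the areas of the faces. Let $A\le\infty$ be the total area. Fix a face $f_0$, taking the unbounded face if there is one.

Let $w_{ij}$ be the filling of $C_{ij}$ that vanishes on $f_0$, and let $\lambda_{ij}\le0\le\mu_{ij}$ be its minimum and maximum. Put $W_0=0$ and $W_j=\sum_f w_{0j}(f)\,a(f)$. Fillings add, so $\sum_f w_{ij}(f)\,a(f)=W_j-W_i$. The cheapest nonnegative filling is $w_{ij}-\lambda_{ij}$, and the cheapest nonpositive one is $w_{ij}-\mu_{ij}$. Hence, in the plane and on the sphere alike,
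$$c(i,j)=\min\{\,W_j-W_i-A\lambda_{ij},\ \ A\mu_{ij}-W_j+W_i\,\}.\tag{3}$$

Walk once around the boundary of a thin neighbourhood of $Q$, starting in $f_0$. This tour avoids $Q$ and crosses every other edge of $G$ twice. It visits every face, because every vertex of $G$ lies on $Q$. Record each crossing of $P[x_{k-1},x_k]$ as an item with *key* $k$. Give the item the *sign* $+1$ if the crossing goes from right to left, and $-1$ otherwise.

We obtain a list of at most $2m$ items. The values of $w_{ij}$ are exactly the prefix sums of the signs in the sublist with keys in $(i,j]$. In particular, each function $w_{ij}$, and so each $W_j$, can be found in $O(m)$ time. The next lemma gives all the numbers $\lambda_{ij}$ and $\mu_{ij}$ at once.

**Lemma 7.** *Given a list of $L$ items, one can compute in $O(L^2)$ time, for all sublists defined by an interval of keys, the total $s$, the least prefix sum $\lambda$ and the greatest prefix sum $\mu$.*

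*Proof.* Split the list into its first and second halves, and solve both recursively. Locate every key among the sorted keys of each half. Each of the $O(L^2)$ intervals between keys of the whole list then corresponds to one known entry for each half. An empty sublist has the entry $(0,0,0)$. Combine the two entries by
$$(s,\lambda,\mu)=\big(s_1+s_2,\ \min(\lambda_1,s_1+\lambda_2),\ \max(\mu_1,s_1+\mu_2)\big).$$
The running time satisfies $T(L)=2T(L/2)+O(L^2)$, so $T(L)=O(L^2)$. ∎

Now (3) gives all the costs. The recurrence
$$D_0=0,\qquad D_j=\min_{i\prec j}\big(D_i+c(i,j)\big)$$
gives $D=D_m$ and an optimal sequence in $O(m^2)$ time.

To report the homotopy, we write down the region (2) for each piece. In the notation of Lemma 5, its cells are the pairs $(f,k)$ with $1\le k\le u(f)$. Consider an edge with $f$ on its left and $f'$ on its right. Across it, $(f,k)$ is glued to $(f',k-1)$ if the edge is a dart of $p$, and to $(f',k)$ if the edge is not on $p$, whenever both cells exist. A piece from $x_i$ to $x_j$ involves at most $2(j-i)$ items, so $|u|\le2(j-i)$ and its region has complexity $O(m(j-i))$. All the discs to be swept are therefore listed in $O(m^2)$ time.

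## 4. Building the graph

It remains to compute $G$ and the areas of its faces from the original input.

**The plane.** A plane sweep builds $G$, and the shoelace formula gives the areas. This takes $O((n+I)\log n)=O(I^2+n\log n)$ time.

**The sphere.** Read $G$ off the triangulation and add up the triangles in each face. This takes $O(N)$ time.

**Positive genus.** Here $G$ is the union of the lifted paths in the universal cover. We first find its vertices, and then the areas.

*Vertices.* A common vertex $x$ of $P$ and $Q$ lifts to a common vertex exactly when $P[x_0,x]\,Q[x_0,x]^{-1}$ is contractible. To make these walks short, contract all edges of $Q$. Also contract all but one edge of each subpath of $P$ that joins consecutive common vertices and is not an edge of $Q$. The contracted edges form a tree, so the result is a cellularly embedded graph on the same surface, and contractibility is unaffected.

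Each of the $I$ walks now has at most $I$ edges, so all the tests take $O(N+I^2)$ time. This determines $G$. Its cyclic edge orders are inherited from $M$, and tracing them gives the walks $\partial f$.

*Areas.* Return to the original triangulation. We construct a function $\theta$ on the darts of the lifted triangulation such that $\theta(e^{-1})=-\theta(e)$, and such that its sum around each triangle is the area of that triangle.

Glue the triangles of $M$ along the edges crossed by a spanning tree of the dual graph. This gives a triangulated polygon $\Delta$ with no interior vertices, and $M$ is obtained by identifying its sides in pairs. Some two pairs interleave, since otherwise the boundary word would cancel completely and $M$ would be a sphere. So the counterclockwise boundary word has the form
$$b\cdots d\cdots b^{-1}\cdots d^{-1}\cdots.$$

These four sides split the vertices of $\Delta$ into four runs. Starting after $b$, send the runs to $(1,0)$, $(1,1)$, $(0,1)$ and $(0,0)$. Let $\varphi(e)\in\mathbb Z^2$ be the resulting displacement along a dart $e$. Identified sides have the same displacement, so $\varphi$ is well defined on $M$. It sums to zero around every triangle. On the simply connected cover there is therefore a function $\Phi$ on the vertices with $\Phi(v')-\Phi(v)=\varphi(e)$ for every dart $e$ from $v$ to $v'$.

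Let $S(\tau)$ be the signed area of the image of a triangle $\tau$ of $\Delta$. The boundary of $\Delta$ goes once around the unit square, so $\sum_\tau S(\tau)=1$ by the shoelace formula. Hence the numbers
$$\rho(\tau)=\operatorname{area}(\tau)-\operatorname{area}(M)\,S(\tau)$$
sum to zero.

For a directed diagonal $e$ of $\Delta$, let $\eta(e)$ be the total of $\rho$ over the part of $\Delta$ to the left of $e$. On the sides of $\Delta$, put $\eta=0$. Then $\eta(e^{-1})=-\eta(e)$. The sum of $\eta$ around a triangle $\tau$ is minus the total of $\rho$ over the other triangles, which is $\rho(\tau)$. Consequently, for a lifted dart $e$ from $v$ to $v'$,
$$\theta(e)=\tfrac12\operatorname{area}(M)\,\det\big(\Phi(v),\Phi(v')\big)+\eta(e)$$
has the required properties.

The functions $\varphi$ and $\eta$ take $O(N)$ time to compute, the latter by subtree sums in the dual tree. Prefix sums give $\Phi$ along the two lifted paths. Summing $\theta$ along each walk $\partial f$ then gives the area of every bounded face, in $O(n)=O(N)$ time in total. The sums over all faces add up to zero, so the unbounded face is the only one whose sum is not positive.

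Together with Theorem 2, Lemma 6 and Section 3, this proves Theorem 1. ∎

## References

1. J. Barbay, T. M. Chan, G. Navarro and P. Pérez-Lantero. Maximum-weight planar boxes in $O(n^2)$ time (and better). *Inform. Process. Lett.* 114 (2014), 437–445.
2. J. L. Bentley and T. A. Ottmann. Algorithms for reporting and counting geometric intersections. *IEEE Trans. Comput.* C-28 (1979), 643–647.
3. L. Buchbinder, Y. Kou, B. Krishnamoorthy and K. R. Vixie. Existence of minimal homotopies for immersed planar curves. arXiv:2605.29474, 2026.
4. E. W. Chambers and Y. Wang. Measuring similarity between curves on 2-manifolds via homotopy area. arXiv:1303.7427, 2013. Journal version: *J. Comput. Geom.* 10 (2019), 96–126. Statement numbers and comparisons refer to the arXiv version.
5. H.-C. Chang, B. T. Fasy, B. McCoy, D. L. Millman and C. Wenk. From curves to words and back again: geometric computation of minimum-area homotopy. *Proc. WADS 2023*, 605–619. arXiv:2309.02383.
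6. V. Delecroix, O. Fontaine and F. Lazarus. On the computation of Schrijver's kernels. arXiv:2510.18597, 2025.
7. V. de Silva, J. Robbin and D. Salamon. Combinatorial Floer homology. *Mem. Amer. Math. Soc.* 230 (2014). arXiv:1205.0533.
8. T. K. Dey and H. Schipper. A new technique to compute polygonal schema for 2-manifolds with application to null-homotopy detection. *Discrete Comput. Geom.* 14 (1995), 93–110.
9. B. T. Fasy, S. Karakoç and C. Wenk. On minimum area homotopies of normal curves in the plane. arXiv:1707.02251, 2017.
10. H. Federer. *Geometric Measure Theory.* Springer, 1969.
11. F. Lazarus and J. Rivaud. On the homotopy test on surfaces. *Proc. FOCS 2012.* arXiv:1110.4573.
12. R. C. Lyndon and P. E. Schupp. *Combinatorial Group Theory*, Chapter V. Springer, 1977.
13. Z. Nie. On the minimum area of null homotopies of curves traced twice. arXiv:1412.0101, 2014.
14. C. P. Rourke. Presentations and the trivial group. In *Topology of Low-Dimensional Manifolds*, Lecture Notes in Math. 722, Springer, 1979.
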